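\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}
{\par\addvspace{0.3cm}\noindent{\rm Proof. }}
{\nopagebreak\mbox{}\hfill $\Box$\par\addvspace{0.25cm}}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{trace}\,}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\iv}{^{-1}}
\newcommand{\iy}{\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\title{Determinants of Toeplitz-Hankel matrices with rough symbols}
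\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basor and Ehrhardt proved a strong Szeg\H{o} limit theorem for a class of operators $M(a)$ with not necessarily even symbols, assuming that $M(a)$ is a trace class perturbation of a Toeplitz operator. We remove this assumption. For all the operators constructed in their paper, the theorem holds, with the trace replaced by its partial sums, whenever $\log a$ is a complex-valued function in $H^{1/2}$. With finitely many correction terms it holds in every Besov class $B_p^{1/p}$. For the matrices $(a_{j-k}\pm a_{j+k+n})$ we obtain asymptotics under the sole assumption $\log a\in\VMO$. It follows that, in the four classical cases, the $H^{1/2}$ condition is necessary and sufficient for positive symbols of this kind. Beyond $\VMO$ the analogy with Toeplitz determinants ends: there is a positive symbol, bounded away from zero and infinity, whose determinants decay faster than exponentially.
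\end{abstract}

\section{Introduction}

Linear statistics of random matrices from the compact classical groups lead to structured determinants. For the unitary group, the Laplace transform of such a statistic is a Toeplitz determinant with a symbol $a=e^b$ on the unit circle $\T$. The Strong Szeg\H{o} Limit Theorem says that
\be\label{szego}
\det(a_{j-k})_{j,k=0}^{N-1}\sim\exp\Big(Nb_0+\sum_{n\ge1}nb_nb_{-n}\Big),
\ee
where subscripts denote Fourier coefficients. In its final form, due to Ibragimov \cite{I} for real $b$ and to Johansson \cite{J1} for complex $b$, the theorem requires only that $b\in H^{1/2}$, that is, $\sum|n||b_n|^2<\iy$. For real $b$ this condition is also necessary (see \cite{Si1}).

For the orthogonal and symplectic groups one meets the finite sections of
\be\label{four}
M(a)=(a_{j-k}+\eps a_{j+k+\nu})_{j,k\ge0},\qquad
(\eps,\nu)=(1,1),\ (-1,1),\ (-1,2),\ (1,0),
\ee
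with even $a$. We number these realizations (I)--(IV). In case (IV) the column $k=0$ is divided by two. Basor and Ehrhardt \cite{BE} placed them in a framework in which $a$ need not be even. Let $\cS$ be a unital Banach algebra, continuously embedded in $L^\iy(\T)$, on which the Riesz projection and the flip $\tilde a(t)=a(t\iv)$ are bounded. Let $T(a)$ be the Toeplitz operator on $\ell^2$. A continuous linear map $M$ from $\cS$ to the bounded operators on $\ell^2$ forms a {\em compatible pair} with $\cS$ if
\begin{enumerate}
\item[(a)] $a\mapsto M(a)-T(a)$ maps $\cS$ boundedly into the trace class,
\item[(b)] $M(uvw)=T(u)M(v)M(w)$ whenever $u_n=0$ for $n>0$ and $w=\tilde w$,
\item[(c)] $M(1)=I$.
\end{enumerate}
Write $M_N(a)$ for the $N\times N$ section of $M(a)$, and $D_N(a)$ for its determinant. Their main result \cite[Theorem 4.3]{BE} is that for each compatible pair and each $b\in\cS$,
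\be\label{BE}
D_N(e^b)\sim\exp\Big(Nb_0+\tr(M(b)-T(b))+V(b)\Big),
\ee
where
\[
V(b)=\sum_{n\ge1}nb_nb_{-n}-\frac12\sum_{n\ge1}nb_n^2 .
\]

For the realizations (\ref{four}), condition (a) confines $b$ to the Besov class $B^1_1$, by Peller's theorem \cite{Pe}. This is a full derivative, against half a derivative in (\ref{szego}). Case (I) had been obtained in \cite{BE1}. Smooth even symbols were treated by Johansson \cite{J2}, and Diaconis and Evans \cite{DE} proved central limit theorems for the groups with $H^{1/2}$ test functions. Later work has connected these determinants with symplectic and orthogonal Schur measures \cite{Be}, has allowed Fisher-Hartwig singularities \cite{DIK,BE3}, and has considered unrelated Toeplitz and Hankel symbols \cite{GI}. As far as we know, the hypothesis $b\in B^1_1$ has not been relaxed for general non-even symbols. The usual proofs of the sharp Toeplitz theorem rest on positivity, which is not available here: $M_N(a)$ can be singular even when $a>0$.

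Our aim is to find out how much regularity is really needed. Suppose that $M$ satisfies (b) and (c) and that $\sup_n\|M(t^n)\|<\iy$. This covers (I)--(IV) and all the maps constructed in \cite[Theorem 5.2]{BE}. We prove that
\be\label{sharp}
D_N(e^b)\sim\exp\Big(\tr M_N(b)+V(b)\Big)\qquad\mbox{for every complex } b\in H^{1/2}.
\ee
Here $b$ and $M(e^b)$ may be unbounded, and the trace in (\ref{BE}) may diverge. For $b$ in any Besov class $B_p^{1/p}$ we determine $D_N(e^b)$ up to a factor $1+o(1)$ as well (Theorem \ref{t.besov}).

In the cases (I)--(IV) smoothness can be given up altogether. Put
\[
V_N(b)=\sum_{n\ge1}\min(n,N)\,b_nb_{-n}-\frac12\sum_{n=1}^{2N}\min(n,2N-n)\,b_n^2,
\]
\[
\sigma_N(b)^2=\sum_{n\in\Z}\min(|n|,N)\,|b_n|^2 .
\]
We show in Theorem \ref{t.vmo} that
\be\label{vmo}
\log D_N(e^b)=\tr M_N(b)+V_N(b)+o\big(\sigma_N(b)^2\big)
\ee
for every $b$ of vanishing mean oscillation, and in particular for every continuous $b$. The error is $o(1)$ if $b\in B_3^{1/3}$. For real $b\in\VMO$ it follows that $D_N(e^b)\exp(-\tr M_N(b))$ stays bounded if and only if $b\in H^{1/2}$. The results carry over to the shifted matrices of \cite[Theorem 4.5]{BE}.

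The exponent $3$ cannot be increased. Nor can $\VMO$ be replaced by $L^\iy$, even for real $b$. In fact there is a bounded real $b$ with $|D_N(e^b)|^{1/N}\to0$, so that not even the first Szeg\H{o} theorem survives.

The method is to write $D_N(e^b)$ in terms of the operators $e^fPe^{-f}$, where $P$ is the Riesz projection. These remain bounded when the Wiener-Hopf factors of the symbol do not. Several ingredients are borrowed. The conjugation of $P$ goes back to Coifman, Rochberg and Weiss \cite{CRW}. Schatten class estimates for iterated commutators were given by Janson and Peetre \cite{JP}, and we derive the versions we need with the technique of Rochberg and Semmes \cite{RS}. Regularized determinants are the standard tool for Toeplitz determinants with H\"older symbols \cite[Chapter 10]{BS}, \cite{Ka}. Nested commutators were used for cumulants by Breuer and Duits \cite{BD}, and recently by Bradinoff and Duits \cite{BrD} for Toeplitz symbols with slowly decaying Fourier coefficients.

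The paper is arranged as follows. Section \ref{s2} contains the commutator estimates, and Section \ref{s3} an exact identity for $D_N$. In Section \ref{s4} we prove the limit theorem in Besov classes. Section \ref{s5} treats the four realizations and their shifts, and Section \ref{s6} gives the counterexamples. In the last section we return to arbitrary maps $M$. When $\|M(t^n)\|$ is unbounded we prove less, namely (\ref{sharp}) for those $b\in\cS\cap H^{1/2}$ for which $M(b)-T(b)$ is Hilbert-Schmidt.

\section{Estimates for iterated commutators}\label{s2}

We use normalized Lebesgue measure on $\T$, write $|I|$ for the measure of an arc, and write $\av{f}_I$ for the mean of $f$ over $I$. Functions are identified with multiplication operators on $L^2$, and $\ell^2$ is identified with the range of the Riesz projection $P$. We put $Q=I-P$ and let $P_N=P-t^NPt^{-N}$ be the projection onto the span of $1,t,\dots,t^{N-1}$. In the decomposition $b=b_-+b_0+b_+$ the functions $b_\pm$ carry the strictly positive and strictly negative frequencies. The norm of the Schatten class $\cC_r$ is $\|\cdot\|_r$.

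Let $\|f\|_*=\sup_I\av{|f-\av f_I|}_I$ be the $\BMO$ seminorm. For $2\le p<\iy$ let $B_p=B_p^{1/p}$ be the space of functions with
\[
|f|_p^p=\int_\T\int_\T\frac{|f(t)-f(s)|^p}{|t-s|^2}<\iy .
\]
Norms are obtained by adding $|f_0|$. We use the following standard facts \cite{Ga,Pe}. One has $|f|_2^2=\sum|n||f_n|^2$, so $B_2=H^{1/2}$. The spaces $B_p$ increase with $p$, embed continuously in $\VMO$, and contain the H\"older classes of exponent greater than $1/p$. In $B_p$ and in $\VMO$ the projection $P$ is bounded and Fej\'er means converge. For $f\in B_p$,
\be\label{tail}
n^{1/p}\Big\|\sum_{|k|\ge n}f_kt^k\Big\|_{L^p}\to0 .
\ee
By the John-Nirenberg inequality, $\av{|f-\av f_I|^q}_I^{1/q}\le Cq\|f\|_*$ for $q\ge1$, and $f\mapsto e^f$ is analytic from $\VMO$ to each $L^q$, $q<\iy$.

Put $\ad_fA=fA-Af$ and $P_f=e^fPe^{-f}$. In this section constants $C$ may depend on $p$, but not on $m$, $N$ or $f$. The first proposition is the argument of \cite{CRW}.

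\begin{proposition}\label{p.crw}
For $q=2,4$ and $m\ge0$, the norm of $\ad_f^mP$ on $L^q$ is at most $C^{m+1}m!\,\|f\|_*^m$. The map $f\mapsto P_f$ is analytic from $\VMO$ to the bounded operators on $L^2$, and $P_f-P$ is compact for $f\in\VMO$.
\end{proposition}
\begin{proof}
If $\|f\|_*$ is small, then $|e^f|^q$ is an $A_q$ weight with an absolute bound. Hence $P_f$ is uniformly bounded on $L^q$ by the Hunt-Muckenhoupt-Wheeden theorem \cite[Chapter VI]{Ga}. Cauchy's inequalities for $P_{\lambda f}=\sum\lambda^m\ad_f^mP/m!$ give the estimate. Every $f\in\VMO$ is a sum $f'+f''$ of a trigonometric polynomial and a function of small norm, and $P_f=e^{f'}P_{f''}e^{-f'}$. This proves analyticity. Compactness holds for trigonometric polynomials and passes to the limit.
\end{proof}

Dyadic arcs are those obtained from $\T$ by repeated bisection. The following lemma is a simple case of the results in \cite{RS}.

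\begin{lemma}\label{l.nwo}
Let $1\le r<\iy$. For each dyadic arc $I$ let $\mu_I\ge0$, and let $u_I$ be supported on $I$ with $\av{|u_I|^{4r}}_I^{1/(4r)}\le|I|^{-1/2}$. Then the operator $A:(x_I)\mapsto\sum x_I\mu_I^{1/2}u_I$ satisfies $\|A\|_{2r}^2\le C_r\|\mu\|_{\ell^r}$.
\end{lemma}
\begin{proof}
We may assume that $\mu$ has finite support. Let $\mathcal D_k(I)$ be the set of the $2^k$ dyadic subarcs of $I$ of measure $2^{-k}|I|$. Then $A^*A=G_0+\sum_{k\ge1}(G_k+G_k^*)$, where $G_k$ retains the entries in the positions $(I,J)$ with $J\in\mathcal D_k(I)$. For these positions H\"older's inequality gives $|(u_J,u_I)|\le2^{-k/2+k/(4r)}$. The rows of $G_k$ have disjoint supports, so their norms are the singular values of $G_k$. The norm of row $I$ is at most
\[
2^{k/(4r)}(\mu_I\mu_I')^{1/2},\qquad \mu_I'=2^{-k}\sum_{J\in\mathcal D_k(I)}\mu_J .
\]
By Jensen's inequality $\|\mu'\|_{\ell^r}\le2^{-k/r}\|\mu\|_{\ell^r}$. Thus $\|G_k\|_r\le2^{-k/(4r)}\|\mu\|_{\ell^r}$, and we sum over $k$.
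\end{proof}

\begin{proposition}\label{p.schatten}
Let $2\le p<\iy$, $m\ge1$ and $r=\max(1,p/m)$. Then
\be\label{sch1}
\|\ad_f^mP\|_r\le C^m(m!)^{1-1/p}\,|f|_p^m .
\ee
For $m\ge2$ we also have
\be\label{sch2}
\|\ad_f^mP\|_1\le C^m m!\,\|f\|_*^{m-2}\,|f|_2^2 .
\ee
\end{proposition}
\begin{proof}
By Fej\'er approximation and the lower semicontinuity of Schatten norms, we may assume that $f$ is a trigonometric polynomial. Then $\ad_f^mP$ has the bounded kernel $(f(t)-f(s))^ms/(s-t)$.

Consider the pairs $(I,I')$ of dyadic arcs of equal length whose closures are disjoint while those of their parents are not. The rectangles $I\times I'$ tile $\T^2$ up to a null set. The arc $I'$ arises from $I$ by a rotation through $\pm2$ or $\pm3$ times its length. Hence the pairs can be divided into four families, in each of which $I$ and $I'$ determine one another. It suffices to treat one family.

Let $t_I$ be the midpoint of $I$. On $I\times I'$ we have
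\[
(f(t)-f(s))^m\frac{s}{s-t}
=\sum_{k=0}^m\binom mk(f(t)-\av f_I)^k(\av f_I-f(s))^{m-k}
\sum_{n\ge0}\frac{s\,(t-t_I)^n}{(s-t_I)^{n+1}} .
\]
Since $\min_{I'}|s-t_I|\ge2\max_I|t-t_I|$, the $n$th term of the last series is $C2^{-n}|I|\iv$ times a function of $t$ and a function of $s$, both of modulus at most one. Put $q=4rm=4\max(m,p)$ and
\[
\omega_I=\av{|f-\av f_I|^q}_I^{1/q},\qquad
\lambda_I=\omega_I+\omega_{I'}+|\av f_I-\av f_{I'}| .
\]
Our operator is then a combination, with coefficients of total modulus at most $C2^m$, of kernels $\sum_I\lambda_I^m u_I(t)v_{I'}(s)$ in which $u_I$ and $v_{I'}$ are normalized as in Lemma \ref{l.nwo}. Each such kernel factors as $A_1A_2^*$ with $A_1,A_2$ as in the lemma. Therefore the $\cC_r$ norm is at most $C2^m\|(\lambda_I^m)\|_{\ell^r}$.

For a dyadic arc $J$ with halves $J_1,J_2$ let $d_J=|\av f_{J_1}-\av f_{J_2}|$. The rectangles $J_1\times J_2$ are disjoint, so Jensen's inequality gives $\|d\|_{\ell^p}\le C|f|_p$. The sequence $\av f_I-\av f_{I'}$ obeys the same bound for the same reason. The Haar expansion of $f$ on $I$ and the inequality $q\ge p$ yield
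\[
\omega_I\le\sum_{k\ge0}2^{-k/q}\Big(\sum_{J\in\mathcal D_k(I)}d_J^p\Big)^{1/p}.
\]
The inequalities of Minkowski and H\"older now give, respectively,
\[
\|\lambda\|_{\ell^p}\le Cq\,|f|_p,\qquad \|\lambda\|_{\ell^\iy}\le Cq^{1-1/p}|f|_p .
\]
Moreover $\|\lambda\|_{\ell^\iy}\le Cq\|f\|_*$ by the John-Nirenberg inequality. Finally, $\|(\lambda_I^m)\|_{\ell^r}$ equals $\|\lambda\|_{\ell^p}^m$ if $m\le p$, and is at most $\|\lambda\|_{\ell^p}^p\|\lambda\|_{\ell^\iy}^{m-p}$ if $m\ge p$. Both estimates follow.
\end{proof}

For a general $f\in\BMO$ similar estimates hold after truncation.

\begin{proposition}\label{p.trunc}
Let $\Pi$ and $\Pi'$ be orthogonal projections, each onto the span of at most $3N$ consecutive powers of $t$. Then
\begin{align}
\|\Pi\,\ad_f^mP\|_2+\|(\ad_f^mP)\,\Pi\|_2&\le C^mm!\,\|f\|_*^{m-1}\sigma_N(f), & m&\ge1,\label{tr1}\\
\|\Pi'(\ad_f^mP)\,\Pi\|_1&\le C^mm!\,\|f\|_*^{m-2}\sigma_N(f)^2, & m&\ge2.\label{tr2}
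\end{align}
\end{proposition}
\begin{proof}
Assume $\|f\|_*=1$ and write $\sigma=\sigma_N(f)$. Let $g=\sum_{|n|<N}(1-|n|/N)f_nt^n$ and $h=f-g$. Then $\|g\|_*\le1$, $|g|_2\le\sigma$, $\|h\|_{L^1}\le\|h\|_*\le2$ and $N\|h\|_{L^2}^2\le\sigma^2$.

Consider the maximal dyadic arcs on which the mean of $|h|$ exceeds $2$. Their total measure is at most $\|h\|_{L^2}^2$, the mean of $|h|$ on each is at most $4$, and $|h|\le2$ almost everywhere outside them. Applying the John-Nirenberg inequality on each arc we find
\be\label{hk}
N\|h\|_{L^k}^k\le C^kk!\,\sigma^2,\qquad k=2,3,\dots
\ee
In particular, for $k\ge1$,
\[
\|h^k\Pi\|_2\le\sqrt{3N}\,\|h^k\|_{L^2}\le C^kk!\,\sigma,\qquad
\|h^k\|_{L^4}\le C^kk!\,(\sigma^2/N)^{1/4}.
\]
Put $A_j=\ad_g^jP$. Then $\|A_1\|_2=|g|_2$, and $\|A_j\|_2^2\le\|A_j\|\,\|A_j\|_1$ for $j\ge2$. By Proposition \ref{p.crw} and (\ref{sch2}) it follows that $\|A_j\|_2\le C^jj!\,\sigma$ for all $j\ge1$. Now
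\[
\ad_f^mP=\sum_{i+j+k=m}\frac{m!}{i!\,j!\,k!}\,h^iA_j(-h)^k .
\]

For (\ref{tr1}) we show that $\|h^iA_jh^k\Pi\|_2\le C^mi!\,j!\,k!\,\sigma$; the other half follows by taking adjoints. If $i=0$, this is clear from the bounds above. If $i,k\ge1$, apply the operator to each monomial in the range of $\Pi$, and use the $L^4$ bounds for $h^k$, $A_j$ and $h^i$. If $i\ge1$ and $k=0$, note that $A_j\Pi=\Pi''A_j\Pi$ with a projection $\Pi''$ onto at most $(3+2j)N$ monomials, and use $\|h^i\Pi''\|_2\|A_j\|$.

For (\ref{tr2}) we show that $\|\Pi'h^iA_jh^k\Pi\|_1\le C^mi!\,j!\,k!\,\sigma^2$. If at least two of $i,j,k$ are positive, then two of the factors $\Pi'h^i$, $A_j$, $h^k\Pi$ are estimated in $\cC_2$ and the remaining one, which can be taken to be $A_j$ or a projection, in the operator norm. If $j=m$ we use (\ref{sch2}). If $i=m$ or $k=m$, we use that $P$ commutes with $\Pi$ and $\Pi'$, together with $\|\Pi'h^m\Pi\|_1\le3N\|h\|_{L^m}^m$ and (\ref{hk}).
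\end{proof}

\section{An exact identity for the determinants}\label{s3}

Let $J_\nu f=t^{-\nu}\tilde f$. On $\ell^2$ the Toeplitz and Hankel operators are $T(a)=Pa$ and $H(a)=PaJ_1=(a_{j+k+1})$. Given a bounded operator $X$ on $\ell^2$, we put
\be\label{MX}
M(a)=T(a)+H(a)X=PaE,\qquad E=I+J_1X:\ell^2\to L^2 .
\ee
Note that $PE=I$. The matrices $M_N(a)=P_NaEP_N$ are defined for all $a\in L^2$ and depend continuously on $a$. Thus $D_N(e^b)$ is an analytic function of $b\in\VMO$.

We call $X$ {\em compatible} if $M(vw)=M(v)M(w)$ for all trigonometric polynomials $v$ and $w$ with $w=\tilde w$. The same is then true for continuous $v$ and $w$. The rest of (b), and (c), hold automatically, and (a) holds on $B_1^1$. So $M$ and $B^1_1$ form a compatible pair, and (\ref{BE}) is available for trigonometric polynomials $b$. In Proposition \ref{p.rep} we shall see that every map with (b), (c) and $\sup\|M(t^n)\|<\iy$ is of this form.

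The realizations (I)--(IV) belong to $X=I$, $-I$, $-T(t)$ and $T(t\iv)$. They are compatible by \cite[Proposition 3.1]{BE}, and
\be\label{EP}
EP=(I+\eps J_\nu)P\ \ \mbox{in cases (I)--(III)},\qquad EP=(I+J_0)P-P_1\ \ \mbox{in case (IV)}.
\ee

The identity below comes from multiplying by triangular Toeplitz matrices, as in \cite{BW,BE}. We put both triangular factors on the left, because then the symbol enters only through conjugated projections.

\begin{proposition}\label{p.id}
Let $X$ be bounded and $b\in\VMO$. Then $D_N(e^b)=e^{Nb_0}\det Y_N(b)$, where $Y_N(b)$ is the $N\times N$ matrix
\be\label{YN}
Y_N(b)=P_N\big(P_{-b_-}-t^NP_{-b_-}t^{-N}\big)P_{-b}\,EP_N .
\ee
\end{proposition}
\begin{proof}
The bracket equals $e^{-b_-}P_Ne^{b_-}$. If $b$ is a trigonometric polynomial, then $P_Ne^{-b_0-b_+}P=P_Ne^{-b_0-b_+}P_N$, and hence
\be\label{tri}
Y_N(b)=(P_Ne^{-b_-}P_N)(P_Ne^{-b_0-b_+}P_N)\,M_N(e^b).
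\ee
By continuity this holds on $\VMO$. The first two factors are triangular, with diagonal entries $1$ and $e^{-b_0}$.
\end{proof}

Expanding (\ref{YN}) we get $Y_N(\lambda b)=I+\sum_{m\ge1}\lambda^mZ_m$ with
\be\label{Zm}
Z_m=\sum_{i+j=m}\frac{(-1)^m}{i!\,j!}\,
P_N\big(\ad_{b_-}^iP-t^N(\ad_{b_-}^iP)t^{-N}\big)(\ad_b^jP)\,EP_N .
\ee

\section{Asymptotics for symbols in Besov classes}\label{s4}

Define $\kappa_{m,N}(b)$ by $\log D_N(e^{\lambda b})=\sum_{m\ge1}\lambda^m\kappa_{m,N}(b)$ for small $\lambda$. Explicitly,
\[
\kappa_{m,N}(b)=\sum_{k=1}^m\frac{(-1)^{k-1}}{k}
\sum_{\substack{m_1+\dots+m_k=m\\ m_i\ge1}}
\frac{\tr M_N(b^{m_1})\cdots M_N(b^{m_k})}{m_1!\cdots m_k!},
\]
so that $\kappa_{1,N}(b)=\tr M_N(b)$. For an integer $p\ge2$ put
\[
R_{p,N}(b)=D_N(e^b)\exp\Big(-\sum_{m=1}^{p-1}\kappa_{m,N}(b)\Big).
\]

\begin{proposition}\label{p.bound}
For every bounded $X$, the functions $R_{p,N}$, $N\ge1$, are uniformly bounded and equicontinuous on each ball of $B_p$.
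\end{proposition}
\begin{proof}
By (\ref{Zm}), (\ref{sch1}), the boundedness of $P$ on $B_p$, and H\"older's inequality for Schatten norms,
\[
\|Z_m\|_{\max(1,p/m)}\le z_m:=\|E\|\,C^m(m!)^{-1/p}|b|_p^m .
\]
The sum $z=\sum z_m$ does not depend on $N$ and is bounded on balls. For $Z=\sum Z_m$ we have $\|Z\|_p\le z$. The regularized determinant is defined by
\[
\det(I+Z)={\det}_p(I+Z)\,\exp\Big(\sum_{k=1}^{p-1}\frac{(-1)^{k-1}}{k}\,\tr Z^k\Big),
\]
and it satisfies $|\det_p(I+Z)|\le\exp(C\|Z\|_p^p)$ \cite[Theorem 9.2]{Si2}.

Expand the exponent into the terms $\tr Z_{m_1}\cdots Z_{m_k}$. When $b$ is replaced by $\lambda b$, the regularized determinant is $1+O(\lambda^p)$. By Proposition \ref{p.id}, the terms with $m_1+\dots+m_k<p$ therefore add up to $\sum_{m<p}\kappa_{m,N}(b)-Nb_0$. Each of the other terms is at most $z_{m_1}\cdots z_{m_k}$ in modulus, again by H\"older's inequality. Hence
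\[
|R_{p,N}(b)|\le\exp\big(Cz^p+z+z^2+\dots+z^{p-1}\big).
\]
The functions $R_{p,N}$ are analytic, so Cauchy's estimate gives the equicontinuity.
\end{proof}

\begin{theorem}\label{t.besov}
Let $X$ be compatible. For every complex-valued $b\in H^{1/2}$,
\[
D_N(e^b)\sim\exp\Big(\tr M_N(b)+\sum_{n\ge1}nb_nb_{-n}-\frac12\sum_{n\ge1}nb_n^2\Big)
\quad\mbox{as }N\to\iy .
\]
If $p\ge3$ is an integer and $b\in B_p$, then
\[
D_N(e^b)\sim\exp\Big(\sum_{m=1}^{p-1}\kappa_{m,N}(b)\Big)\quad\mbox{as }N\to\iy .
\]
Both relations hold uniformly on compact subsets of the respective spaces.
\end{theorem}
\begin{proof}
Let $b$ be a trigonometric polynomial. Then $H(b)X$ has finite rank, and (\ref{BE}) says that $R_{2,N}(\lambda b)\to\exp(\lambda^2V(b))$ for every complex $\lambda$. By Proposition \ref{p.bound} the convergence is locally uniform in $\lambda$. Taking logarithms near $\lambda=0$ we see that $\kappa_{2,N}(b)\to V(b)$, and that $\kappa_{m,N}(b)\to0$ for $m\ge3$. Thus $R_{p,N}(b)\to1$ for $p\ge3$. Trigonometric polynomials are dense in $B_p$, and $V$ is continuous on $B_2$. The equicontinuity in Proposition \ref{p.bound} now gives all the assertions.
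\end{proof}

In particular, (\ref{BE}) holds for $b\in H^{1/2}$ whenever the series of diagonal entries of $M(b)-T(b)$ converges, its sum being taken as the trace. The series need not converge. In case (I), for $b(e^{i\theta})=\sum_{n\ge2}\cos(n\theta)/(n\log n)$, the theorem gives $D_N(e^b)\sim\mathrm{const}\cdot(\log N)^{1/4}$.

\section{The four realizations and their shifts}\label{s5}

In this section and the next, $M$ is one of (I)--(IV). We begin by computing the second coefficient.

\begin{proposition}\label{p.k2}
If $b\in B_3$, then $\kappa_{2,N}(b)=V_N(b)+o(1)$. If $b\in\BMO$, then $\kappa_{2,N}(b)=V_N(b)+O(\sigma_N(b)^{4/3})$.
\end{proposition}
\begin{proof}
Let $\Lambda=\{0,\dots,N-1\}$, with $0$ removed in case (IV). Splitting $M$ into its Toeplitz and Hankel parts in $2\kappa_{2,N}(b)=\tr M_N(b^2)-\tr M_N(b)^2$ we obtain
\begin{align*}
2\kappa_{2,N}(b)={}&\sum_{n\in\Z}\min(|n|,N)b_nb_{-n}-\sum_{j,k\in\Lambda}b_{j+k+\nu}^2\\
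&+\eps\sum_{k\in\Lambda}\Big(\sum_{m\in\Z}-\,2\sum_{m=0}^{N-1}\Big)b_{k-m}b_{k+m+\nu}.
\end{align*}
The last summand is invariant under $m\mapsto-\nu-m$. Hence the second line equals $2\eps\Gamma_N$, where
\[
\Gamma_N=\sum_{k\in\Lambda}\sum_{m\ge N}b_{k-m}b_{k+m+\nu},
\]
plus a contribution from the fixed point of the reflection. That contribution is $-\sum_{n=1}^Nb_n^2$ in case (III) and $-\sum_{n=1}^{N-1}b_n^2$ in case (IV). In all four cases we arrive at
\[
\kappa_{2,N}(b)=\sum_{n\ge1}\min(n,N)b_nb_{-n}
-\frac12\sum_{n=1}^{2N+\nu-1}\min(n,2N+\nu-1-n)\,b_n^2+\eps\Gamma_N .
\]
Put $\delta_n=n^{1/3}\|\sum_{|k|\ge n}b_kt^k\|_{L^3}$. The first two terms differ from $V_N(b)$ by at most $\sum_{n\ge N}|b_n|^2\le\delta_N^2$.

Let $u=\sum_{n\ge N}b_nt^n$, $v=\sum_{i\ge N}b_{-i}t^{-i}$ and $w=\sum_{0<i<N}b_{-i}t^{-i}$. Substituting $i=m-k$ and summing over $k$ gives
\[
\Gamma_N=\int_\T u\,\Big(v\sum_{k\in\Lambda}t^{-2k-\nu}
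+t^{1-\nu-2N}\,\frac{\tilde w-w}{t-t\iv}\Big).
\]
By the M.~Riesz theorem, $u$ and $v$ have $L^3$ norms at most $CN^{-1/3}\delta_N$. The sum over $\Lambda$ has $L^3$ norm at most $CN^{2/3}$. Let $w^{(j)}$ be the part of $w$ with $2^j\le i<2^{j+1}$. The inequalities of Nikolskii and M.~Riesz give $\|w^{(j)}\|_{L^\iy}\le C2^{j/3}\|w^{(j)}\|_{L^3}\le C\delta_{2^j}$. By Bernstein's inequality,
\[
\Big|\frac{\tilde w^{(j)}-w^{(j)}}{t-t\iv}\Big|\le C\delta_{2^j}\min\big(2^j,|t-t\iv|\iv\big),
\]
and the $L^{3/2}$ norm of the right side is at most $C2^{j/3}\delta_{2^j}$. We sum over $2^j<N$ and apply H\"older's inequality to get
\[
|\kappa_{2,N}(b)-V_N(b)|\le C\,\delta_N\max_{n\le N}\delta_n .
\]
If $b\in B_3$, then $\delta_n\to0$ by (\ref{tail}). If $b\in\BMO$, then $\delta_n^3\le C\|b\|_*\sigma_n(b)^2$ by (\ref{hk}) and the M.~Riesz theorem, and $\sigma_n(b)$ increases with $n$.
\end{proof}

Next we show that the determinants do not vanish for large $N$. From now on $c=b_++\tilde b_+$. For a trigonometric polynomial $b$, property (b) gives $M(e^b)=T(e^{b-c})M(e^c)$ and hence, as in \cite{BE},
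\be\label{Minv}
M(e^b)\iv=M(e^{-c})T(e^{c-b}).
\ee

\begin{proposition}\label{p.stab}
For $b\in\VMO$ the operator $Y(b)=PP_{-b_-}P_{-b}E$ is invertible on $\ell^2$. Moreover $Y_N(b)+(I-P_N)\to Y(b)$ in norm, uniformly on compact subsets of $\VMO$.
\end{proposition}
\begin{proof}
The operators $K_1=P_{-b_-}-P$ and $K_2=P_{-b}-P$ are compact, and so is $Y(b)-I$. Since $Pe^{b_-}Q=0$, we have $QK_1Q=0$ and therefore $P_Nt^NK_1t^{-N}P_N=0$. Thus (\ref{YN}) becomes
\[
Y_N(b)=P_NY(b)P_N-P_Nt^NK_1t^{-N}K_2EP_N .
\]
As $t^{-N}\to0$ weakly, $K_1t^{-N}K_2\to0$ in norm. This proves the convergence. It is uniform on compact sets because $K_1$ and $K_2$ depend continuously on $b$.

For a trigonometric polynomial $b$ we have $Y(b)=T(e^{-b_-})T(e^{-b_0-b_+})M(e^b)$. By (\ref{Minv}),
\[
Y(b)\iv=P\,(e^{-c}EPe^c)\,P_{-b_-}\quad\mbox{on }\ell^2 .
\]
The even function $c$ commutes with $J_\nu$. By (\ref{EP}) the middle factor is therefore $(I+\eps J_\nu)P_{-c}$, minus the rank one operator $e^{-c}P_1e^c$ in case (IV). So the right side extends continuously to $\VMO$, where it remains the inverse of $Y(b)$.
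\end{proof}

Consequently $D_N(e^{\lambda b})\ne0$ for $0\le\lambda\le1$ and all large $N$. We define $\log D_N(e^b)$ by continuity in $\lambda$, starting from $\log D_N(1)=0$, and we put
\[
\rho_N(b)=\log D_N(e^b)-\tr M_N(b)-V_N(b).
\]

\begin{theorem}\label{t.vmo}
Let $M$ be one of (I)--(IV), and let $b$ be complex-valued.
\begin{enumerate}
\item[(i)] If $b\in B_3$, then $\rho_N(b)\to0$.
\item[(ii)] If $b\in\VMO$, then $\rho_N(b)=o(\sigma_N(b)^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i): Apply Theorem \ref{t.besov} with $p=3$ to the compact set $\{\lambda b:0\le\lambda\le1\}$, and use Proposition \ref{p.k2}.

(ii): For constant $b$ we have $\rho_N(b)=0$. If $b$ is not constant and $\sigma_N(b)$ is bounded, then $b\in B_2$ and (i) applies. So assume that $\sigma_N(b)\to\iy$.

We first derive an estimate for functions $f\in\VMO$ of small norm. The range of $EP_N$ lies in the span of $t^{-N-1},\dots,t^{N-1}$. We can therefore apply (\ref{tr1}) twice to the terms of (\ref{Zm}) with $i,j\ge1$, and (\ref{tr1}) or (\ref{tr2}) once to the other terms. Together with Proposition \ref{p.crw} this shows that the coefficients $Z_m$ belonging to $f$ satisfy
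\[
\|Z_m\|\le C^m\|f\|_*^m,\qquad \|Z_1\|_2\le C\sigma_N(f),
\]
\[
\|Z_m\|_1\le C^m\|f\|_*^{m-2}\sigma_N(f)^2\quad(m\ge2).
\]
Hence there is an absolute constant $\eta>0$ such that, for $\|f\|_*\le\eta$, the sum $Z=\sum Z_m$ has norm at most $1/2$ and
\[
|\log D_N(e^f)-\kappa_{1,N}(f)|\le\|Z-Z_1\|_1+\|Z\|_2^2\le C\sigma_N(f)^2 .
\]
We apply this to $\lambda f$ with $|\lambda|\le\eta/\|f\|_*$. Cauchy's inequalities give $|\kappa_{m,N}(f)|\le C(\|f\|_*/\eta)^{m-2}\sigma_N(f)^2$ for $m\ge2$. So if $\|f\|_*\le\eta/2$, then
\be\label{small}
|\log D_N(e^f)-\kappa_{1,N}(f)-\kappa_{2,N}(f)|\le C\|f\|_*\,\sigma_N(f)^2
\ee
with an absolute constant $C$.

Now write $b=g+f$, where $g$ is a fixed Fej\'er mean of $b$ and $\|f\|_*\le\eta/2$. Then $f_0=0$ and $\sigma_N(f)\le\sigma_N(b)$. By Proposition \ref{p.stab}, the matrices $Y_N(\lambda g+\mu f)$, $0\le\lambda,\mu\le1$, have uniformly bounded inverses for large $N$. In particular the logarithm of their determinant does not depend on the path within this square.

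The derivative of $P_{-\lambda g-f}$ with respect to $\lambda$ is $-\ad_gP_{-\lambda g-f}$. It is conjugate to $-\ad_gP$, so its rank is at most twice the degree of $g$. The same holds with $g_-,f_-$ in place of $g,f$. Thus $\partial_\lambda Y_N(\lambda g+f)$ has bounded rank and bounded norm, and $\partial_\lambda\log\det Y_N=\tr Y_N\iv\partial_\lambda Y_N=O(1)$. It follows that
\[
\log D_N(e^b)=Nb_0+\log D_N(e^f)+O(1).
\]
Also $\tr M_N(b)=Nb_0+\tr M_N(f)+O(1)$ and $V_N(b)=V_N(f)+O(1)$, since $b$ and $f$ differ in finitely many coefficients. Hence $\rho_N(b)=\rho_N(f)+O(1)$. By (\ref{small}) and Proposition \ref{p.k2},
\[
\limsup_{N\to\iy}\frac{|\rho_N(b)|}{\sigma_N(b)^2}\le C\|f\|_* .
\]
Since $b\in\VMO$, the right side can be made arbitrarily small.
\end{proof}

For positive symbols we obtain the analogue of Ibragimov's theorem together with its converse.

\begin{corollary}\label{c.iff}
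For every real-valued $b\in\VMO$, even or not,
\[
\lim_{N\to\iy}\big|D_N(e^b)\exp(-\tr M_N(b))\big|
=\exp\sum_{n\ge1}n\Big(|b_n|^2-\frac12\Re (b_n^2)\Big).
\]
Both sides are finite if $b\in H^{1/2}$, and both are infinite otherwise.
\end{corollary}
\begin{proof}
For $b\in H^{1/2}$ this is Theorem \ref{t.besov}. Otherwise the series diverges and $\sigma_N(b)\to\iy$. Since $\Re V_N(b)\ge\sigma_N(b)^2/4$, the claim follows from Theorem \ref{t.vmo}(ii).
\end{proof}

We turn to the matrices $(a_{j-k}\pm a_{j+k+n})$ with fixed $n\ge1$. Each is either one of the realizations or arises from one by deleting the first $l$ rows and columns. The next result reduces their asymptotics to the preceding theorems. It extends \cite[Theorem 4.5]{BE} from $B_1^1$ to $\VMO$, and uses Jacobi's identity in the same way.

\begin{theorem}
Let $b\in\VMO$, $a=e^b$ and $l\ge1$. Then, as $N\to\iy$,
\[
\det(a_{j-k}+\eps a_{j+k+\nu+2l})_{j,k=0}^{N-1}
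=D_{N+l}(a)\Big(e^{-lb_0}D_l(e^{-b_+-\tilde b_+})+o(1)\Big).
\]
\end{theorem}
\begin{proof}
For large $N$, Jacobi's identity shows that the left side is $D_{N+l}(a)$ times $\det P_lM_{N+l}(a)\iv P_l$. By (\ref{tri}), for $k<l\le N$,
\[
M_N(a)\iv t^k=Y_N(b)\iv P_Ne^{-b_-}P_N(e^{-b_0-b_+}t^k).
\]
Both exponentials lie in $L^4$, and $P_N\to P$ strongly on $L^4$. By Proposition \ref{p.stab} the right side tends to $Y(b)\iv P(e^{-b}t^k)$ in $\ell^2$. So the $l\times l$ determinants have a limit which is continuous in $b\in\VMO$. For trigonometric polynomials this limit is $\det P_lM(a)\iv P_l$. It equals $e^{-lb_0}D_l(e^{-c})$ by (\ref{Minv}), because $T(e^{c-b})$ is upper triangular. The general case follows by continuity.
\end{proof}

\section{Two counterexamples}\label{s6}

The first example shows that Theorem \ref{t.vmo}(i) fails in $B_p$ for every $p>3$.

\begin{proposition}
There is a real function $b$, H\"older continuous with exponent $1/3$, for which $\rho_N(b)$ does not tend to zero.
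\end{proposition}
\begin{proof}
Let $\beta_N(e^{i\theta})=N^{-1/3}(\cos10N\theta+\cos20N\theta)$, and let $\mu_N\ge1$ be the mean of $e^{\beta_N}$. The means of $\beta_N^2$ and $\beta_N^3$ are $N^{-2/3}$ and $3/(4N)$. Hence
\[
N\log\mu_N=\tfrac12N^{1/3}+\tfrac18+o(1).
\]
Fix a trigonometric polynomial $g$ with $g_0=0$. The Fourier coefficients of $e^g$ decay faster than any exponential, and all frequencies of $e^{\beta_N}$ are multiples of $10N$. Thus $M_N(e^{g+\beta_N})-\mu_NM_N(e^g)$ tends to zero faster than any exponential. Both matrices have bounded norms, so
\[
D_N(e^{g+\beta_N})=\mu_N^ND_N(e^g)+o(1),
\]
and here $D_N(e^g)$ has a nonzero limit. Adding $\beta_N$ to $g$ does not change $\tr M_N$, and for large $N$ it increases $V_N$ by $\frac12N^{1/3}$. Therefore $\Re\rho_N(g+\beta_N)\to1/8$. The real part is defined whenever the determinant is nonzero, and for fixed $N$ it is continuous in the uniform norm.

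We can thus choose $N_1<N_2<\dots$ inductively, with $N_{j+1}\ge4N_j$, so that $b=\sum_j\beta_{N_j}$ satisfies $\Re\rho_{N_j}(b)>1/10$ for all $j$. This lacunary series is H\"older continuous with exponent $1/3$.
\end{proof}

A Toeplitz determinant with a positive symbol $e^b$ is never smaller than $e^{Nb_0}$. One might therefore expect Corollary \ref{c.iff} to hold for all bounded real $b$. This is false.

\begin{theorem}
There are a bounded real function $b$ and a constant $\gamma>0$ such that, in each of the cases (I)--(IV) and for all large $N$,
\[
|D_N(e^b)|\le\exp\big(-\gamma N^2/(\log N)^4\big).
\]
\end{theorem}
\begin{proof}
Put $w_0=1$, $w_1=i/2$, $w_2=-1/2$, $w_3=-(3+i)/5$ and $w_{-n}=\overline{w_n}$. The leading principal minors of $(w_{j-k})_{j,k=0}^3$ are $1$, $3/4$, $1/2$ and $1/20$. This matrix is thus positive definite, and so the given numbers are Fourier coefficients of a strictly positive continuous function $w$ (a Bernstein-Szeg\H{o} weight). On the other hand,
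\[
\det(w_{j-k}+w_{j+k+1})_{j,k=0}^1=\frac{2+i}2\cdot\frac{2-i}5-\frac12=0 .
\]
Hence there is a nonzero $F=\sum_{k=-2}^1F_kt^k$ with $\tilde F=tF$ and $(wF)_0=(wF)_1=0$.

Choose disjoint arcs $I_j$, $j\ge1$, in the open upper half circle, with midpoints $\tau_j$ and angular lengths $j^{-2}$. Let $n_j=\lfloor(5/4)^j\rfloor$. Define $a(t)=w(t^{n_j})$ if $t$ or $\bar t$ lies in $I_j$, and $a(t)=1$ elsewhere. Then $b=\log a$ is real and bounded. Below, $C$ denotes constants independent of $N$.

Every large $N$ satisfies $5n/3<N\le7n/3$ for some $n=n_j$. Put $L=20j^2$ and $d=\lfloor n/(20L)\rfloor$, so that $d$ is of the exact order $N/(\log N)^2$. For a polynomial $\phi$ of degree less than $d$, let
\[
u(t)=t^{\lfloor n/2\rfloor}\Big(\frac1L\sum_{k=0}^{L-1}(t/\tau_j)^k\Big)^d\phi(t^L).
\]
The bracket has modulus at least $2/\pi$ on the arc of angular length $2\pi/L$ centered at $\tau_j$, and at most $1/\pi$ outside $I_j$. On the former arc $t^L$ runs once through $\T$. Therefore
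\be\label{conc}
\|u\|_{L^2(\T\setminus I_j)}\le\delta\|u\|_{L^2},\qquad \delta=\sqrt L\,2^{-d}.
\ee
Now put
\[
h=u+\eps t^{n-\nu}\tilde u,\qquad U(t)=h(t)F(t^n),\qquad f=PU .
\]
For large $N$ the frequencies of $h$ lie in $[n/3,2n/3]$. Hence $f$ lies in the range of $P_N$, and $\|U\|_{L^2}=\|h\|_{L^2}\|F\|_{L^2}$. Since $U=\eps J_\nu U$, formula (\ref{EP}) gives $U=Ef$. Restricting $h$ to $I_j$ and using (\ref{conc}) we get $\|h\|_{L^2}\ge(1-2\delta)\|u\|_{L^2}$. Thus $\|u\|_{L^2}\le C\|f\|$, and the vectors $f$ form a space of dimension $d$.

The function $w(t^n)U=h(t)(wF)(t^n)$ has no frequencies in $[0,7n/3)$, so it is annihilated by $P_N$. Consequently
\[
M_N(a)f=P_N\big((a-w(t^n))U\big).
\]
The factor $a-w(t^n)$ vanishes on $I_j$ and on its mirror image. By (\ref{conc}) it follows that $\|M_N(a)f\|\le C\delta\|f\|$. So $d$ singular values of $M_N(a)$ are at most $C\delta$, and the others are at most $C$. This gives $|D_N(a)|\le C^NL^{d/2}2^{-d^2}$, which is the assertion.
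\end{proof}

\section{Arbitrary maps $M$}\label{s7}

We first identify the maps to which Theorem \ref{t.besov} applies.

\begin{proposition}\label{p.rep}
Let $M$ be a linear map from the trigonometric polynomials to the bounded operators on $\ell^2$ which satisfies (b) and (c). Then $M$ has the form (\ref{MX}) with a bounded compatible $X$ if and only if $\sup_n\|M(t^n)\|<\iy$.
\end{proposition}
\begin{proof}
Necessity is clear. Put $K(a)=M(a)-T(a)$. As noted in \cite[Section 5]{BE}, (b) and (c) imply $K(t^{-j})=0$ and $T(t^{-j})K(t^n)=K(t^{n-j})$ for $j\ge0$. So row $j$ of $K(t^n)$ is the top row of $K(t^{n-j})$. Let $X$ be the matrix whose row $k$ is the top row of $K(t^{k+1})$. Then $K(t^n)=H(t^n)X$, and for $n\ge1$ this consists of the first $n$ rows of $X$ in reverse order. Hence $\|X\|=\sup_n\|K(t^n)\|$.
\end{proof}

There are many such maps. Let $g$ and $1/g$ be bounded functions without positive frequencies, with no regularity assumed. If $M$ is one of (I)--(IV), then $a\mapsto M(ga)T(1/g)$ satisfies the hypotheses of the proposition.

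Without a bound on $\|M(t^n)\|$ we can still replace (a) by a Hilbert-Schmidt condition on the single function $b$.

\begin{theorem}
Let $\cS$ be a Banach algebra as in the introduction, and let $M$ be a continuous linear map on $\cS$ satisfying (b) and (c). If $b\in\cS\cap H^{1/2}$ and $M(b)-T(b)\in\cC_2$, then
\[
D_N(e^b)\sim\exp\big(\tr M_N(b)+V(b)\big)\quad\mbox{as }N\to\iy .
\]
\end{theorem}
\begin{proof}
We may assume that $b_0=0$. The functions $b_\pm$ and $c=b_++\tilde b_+$ are bounded and lie in $H^{1/2}$. For arbitrary $K\in\cC_2$ put
\[
A(K)=e^{-T(b_+)}e^{T(b-c)}e^{T(c)+K}e^{-T(b_-)},
\]
\[
f_N(K)=\det(P_NA(K)P_N)\,\exp(-\tr P_NK).
\]
For $K=M(b)-T(b)$, properties (b) and (c) give $M(e^b)=e^{T(b-c)}e^{T(c)+K}$. The outer factors of $A(K)$ are lower and upper triangular with unit diagonal. So for this $K$ we have $f_N(K)=D_N(e^b)\exp(-\tr M_N(b))$.

The Toeplitz operators involved commute modulo $\cC_1$, and the exponents in $A(0)$ add up to zero. Hence $A(0)-I\in\cC_1$. With $U_s=e^{T(b_-)}e^{-sT(c)}$, Duhamel's formula gives
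\[
A(K)=I+\int_0^1U_sKU_s\iv\,ds+K',
\]
where $\|K'\|_1$ is bounded when $\|K\|_2$ is. Since $\|[P_N,T(f)]\|_2\le|f|_2$, the norms $\|[P_N,U_s]\|_2$ are bounded uniformly in $N$ and $s$. Therefore
\[
\tr P_NU_sKU_s\iv-\tr P_NK=\tr KU_s\iv[P_N,U_s]=O(\|K\|_2).
\]
The inequality $|\det(I+Z)|\le\exp(\Re\tr Z+\frac12\|Z\|_2^2)$ now shows that the analytic functions $f_N$ are uniformly bounded on balls of $\cC_2$. They are thus equicontinuous there.

If $K\in\cC_1$, then $\det(e^{-T(c)}e^{T(c)+K})=\exp(\tr K)$, and so $f_N(K)\to\det A(0)$. By density the same limit is obtained for every $K\in\cC_2$. The choice $K=H(b)$ corresponds to realization (I), and Theorem \ref{t.besov} identifies the limit as $e^{V(b)}$.
\end{proof}

\end{document}
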